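\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Witt}{\mathbb{W}}
\newcommand{\SW}{\mathbb{SW}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}

\begin{document}

\title{Vanishing lines at $E_\infty$ are generic among finite spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams spectral sequence, vanishing line, generic, exponent of nilpotence}
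\subjclass[2020]{55T15, 55P42}

\begin{abstract}
For the Adams spectral sequence based on a connective ring spectrum of finite type, we prove that having a vanishing line of a given slope at $E_\infty$ is a generic property of finite spectra, although the line need not appear at any finite term. The critical slope can be computed after smashing with $MU$, and when it is positive and finite it is attained.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions suggested by the genericity theorem of Hopkins, Palmieri and Smith \cite[Theorem 1.3]{HPS}.

Their theorem says that the spectra whose $E$--based Adams spectral sequence has a vanishing line of slope $m$ at some finite term form a thick subcategory. Burklund, Hahn and Senger \cite[Section 11]{BHS} later gave a version for synthetic spectra which keeps track of the term and the intercept. For statements about homotopy groups, what matters is the line at $E_\infty$, and these arguments do not reach it. In a cofibration they add the indices of the two terms, and when there is no finite term they can only add the two slopes. The first question is whether lines at $E_\infty$ are nevertheless generic. We show that they are for finite spectra.

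The second question is which slopes occur. Mathew \cite{Mathew} studied the asymptotic slope of the vanishing curve of the sphere at $E_\infty$. For $E=MU$ it is zero, by a form of the nilpotence theorem due to Hopkins and Smith. For $E=\BPn{k}$, Burklund \cite[Appendix B]{BHS} bounded the curve in stem $n$ by $n/|v_{k+1}|+o(n)$. Such an estimate gives lines of every slope larger than the asymptotic one, and leaves open whether there is a line of that slope itself. We show that there is one, for every $E$, if that slope is positive and finite.

All spectra are localized at a prime $p$, and $S$ is the sphere. As in \cite{HPS}, $|W|$ is the largest $w$ such that $W$ is $w$--connected. We make the following assumption on $E$. It holds for every $p$--local $E$ allowed in \cite{HPS} that is not rational.

\begin{condition}\label{cond}
$E$ is a nonzero, connective, homotopy associative ring spectrum, and each $\pi_nE$ is finitely generated over $\Z_{(p)}$.
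\end{condition}

The next definition is property (ii) of \cite[Theorem 1.3]{HPS} with $r=\infty$.

\begin{definition}\label{def-line}
A spectrum $X$ has an \emph{$E_\infty$ vanishing line of slope $m$} if there is a number $b$ such that $E_\infty^{s,t}(X\wedge W)=0$ whenever $W$ is finite and $s\geq m(t-s-|W|)+b$.
\end{definition}

Let $I$ be the fiber of the unit $S\to E$, and $I^s$ its $s$th smash power. Following \cite{Mathew}, the \emph{exponent} $\exp_E Z$ of a spectrum $Z$ is the least $s$ for which $I^s\wedge Z\to Z$ is null, or $\infty$ if there is none.

\begin{theorem}\label{thm-main}
Suppose that $E$ satisfies Condition~\ref{cond}.
\begin{itemize}
\item[(i)] For every $m\geq0$, having an $E_\infty$ vanishing line of slope $m$ is a generic property of finite spectra. Thus it depends only on the type.
\item[(ii)] For $m>0$ and $X$ finite, the following are equivalent.
\begin{itemize}
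\item[(a)] $X$ has an $E_\infty$ vanishing line of slope $m$.
\item[(b)] $X$ has an $E_\infty$ vanishing line of slope $m'$ for every $m'>m$.
\item[(c)] $\liminf_{n\to\infty}\frac1n\exp_E(\tau_{<n}MU\wedge X)\leq m$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}\item[]
\item[(a)] Finiteness is needed. Part (i) fails for connective spectra of finite type, even when $E=H\F_p$ (Example~\ref{ex-infinite}).
\item[(b)] Part (i) cannot be reduced to \cite{HPS}. For every $\epsilon>0$ there is an $E$ for which the sphere has an $E_\infty$ vanishing line of slope $\epsilon$, but no such line of slope less than $1/(2p-2)$ at a finite term (Example~\ref{ex-page}).
\item[(c)] Part (ii) fails for $m=0$. For $E=MU$ the sphere has lines of all positive slopes. It has no horizontal one, because it is not $MU$--nilpotent.
\item[(d)] The proof uses the uniformity in $W$ in Definition~\ref{def-line}. We do not decide whether the weaker condition with $W=S$ alone is generic among finite spectra.
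\end{itemize}
\end{remark}

Here are two applications. For finite $X$, the function $\exp_E(\tau_{<n}S\wedge X)$ is subadditive in $n$, so it has an asymptotic slope $\mu$. By Theorem~\ref{thm-main} and Lemma~\ref{lem-reform}, $\mu$ depends only on $E$ and the type of $X$. If $0<\mu<\infty$, there is a constant $b$ with
\[
\mu n\leq \exp_E(\tau_{<n}S\wedge X)\leq \mu n+b\qquad\text{for all }n\geq1.
\]

Second, suppose that the unit of $\tau_{<d}BP$ extends over $E$. Then $I\to S\to MU$ lifts to $\tau_{\geq d}MU$, so $\exp_E\tau_{<sd}MU\leq s$. Hence every finite spectrum has an $E_\infty$ vanishing line of slope $1/d$. This applies with $d=|v_j|$ to $E=\BPn{j-1}$, and it replaces Burklund's error term $o(n)$ by a constant. At $p=2$ it applies to $ko$ with $j=2$ and to $tmf$ with $j=3$, through the maps to $ku$ and $tmf_1(3)$ \cite{LN}. The resulting slopes are $\frac16$ and $\frac1{14}$; compare Mahowald's line of slope $\frac15$ for $ko$ \cite{Mahowald}. All these slopes are optimal for the sphere. Indeed, $H^*(E;\F_p)$ is free over the exterior algebra on $Q_j$, so $v_j$ maps to zero in $E_*k(j)$, and $v_j^s\in\pi_*k(j)$ has filtration at least $s$.

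The proof follows the pattern of the Brian\c{c}on--Skoda theorem \cite{LT}. Over a valuation ring an asymptotic bound is already exact (Section~\ref{sec-val}), and such bounds can be patched with a loss controlled by a dimension (Section~\ref{sec-proof}). The use of perfect rings for the patching is suggested by \cite[Section 11]{BS}. The bookkeeping in Section~\ref{sec-defect} adapts the argument on composites of \cite[Lemma 2.1]{HPS}, and it uses a deformation parameter as in \cite{BHS}.

\section{Adams towers, and two examples}

Here we restate Definition~\ref{def-line} in terms of the Adams tower, and we justify the first two remarks above.

The Adams tower of $Z$ is $\{I^s\wedge Z\}$. Its maps, all written $g$, apply $I\to S$ to the first factor. A map to $Z$ has \emph{filtration} at least $s$ if it lifts to $I^s\wedge Z$.

We use the following facts about exponents, which hold for any ring spectrum \cite[Section 2]{Mathew}. Exponents are subadditive in cofibrations, and they do not increase on passing to a retract or on smashing with another spectrum. If $\exp_EZ\leq s$, then $Z$ is a retract of a spectrum built from $s$ layers of the form $E\wedge Z'$. Since $\tau_{<n}S$ is a ring spectrum,
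\begin{equation}\label{eq-factor}
\exp_E(\tau_{<n}S\wedge X)\leq s\iff I^s\wedge X\to X\text{ lifts to }\tau_{\geq n}S\wedge X.
\end{equation}
Composing such lifts gives the subadditivity in $n$ used in the introduction.

\begin{lemma}\label{lem-reform}
For $X$ finite and $m\geq0$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has an $E_\infty$ vanishing line of slope $m$.
\item[(2)] For some $b$, every map $W\to X$ with $W$ finite and with filtration at least $m\dim W+b$ is null.
\item[(3)] For some $b$, $\exp_E(\tau_{<n}S\wedge X)\leq mn+b$ for all $n\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Condition~\ref{cond}, the unit of $H\F_p$ extends over $E$, so the filtration of a map is at most its classical Adams filtration. Thus, if $Z$ is bounded below and of finite type, no nonzero element of $\pi_*Z$ has infinite filtration. Applied to $I^{s+1}\wedge Z$, this shows that every permanent cycle in $E_1^{s,*}(Z)$ comes from $\pi_*(I^s\wedge Z)$. So $E_\infty(Z)$ is the associated graded of a separated filtration of $\pi_*Z$. Spanier--Whitehead duality now gives (1)$\Leftrightarrow$(2).

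Assume (2), put $n'=n+\dim X$, and let $s\geq mn'+b$. The map $I^s\wedge X\to X$ is null on a finite $n'$--skeleton, so it factors through an $n'$--connected spectrum. It is therefore null in $\tau_{<n}S\wedge X$, which gives (3). Conversely, $[W,X]\to[W,\tau_{<n}S\wedge X]$ is injective for $n>\dim W-|X|$, so (3) implies (2).
\end{proof}

\begin{example}\label{ex-infinite}
Let $E=H\F_p$ and $X_k=\bigvee_{n\geq1}\Sigma^nH\Z/p^{kn}$. The $n$th summand has exponent $kn$, so $X_1$ has an $E_\infty$ vanishing line of slope $1$. There is a cofibration $X_1\to X_2\to X_1$, but $p^{2n-1}\in\pi_nX_2$ is nonzero and has filtration $2n-1$.
\end{example}

\begin{example}\label{ex-page}
Fix an integer $d\geq1$, and choose $k\geq5$ so that $p^k$ is null on $\tau_{<d}\tau_{\geq1}S$. The Moore spectrum $S/p^k$ is an $\mathbb E_2$--ring \cite{Burklund}, and hence so is
\[
E=H\Z_{(p)}\times_{H\Z/p^k}S/p^k.
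\]
This $E$ satisfies the hypotheses of \cite{HPS}. We have $I=\tau_{\geq1}S$, and $g$ is $p^k$ times the canonical map. So the Adams tower is that of $H\Z_{(p)}$ with every map multiplied by $p^k$. In particular $\exp_E\tau_{<d}S\leq1$, and by subadditivity the sphere has an $E_\infty$ vanishing line of slope $1/d$.

Suppose that the sphere had property (ii) of \cite[Theorem 1.3]{HPS} with slope $0\leq m<1/(2p-2)$. By \cite[Lemma 3.3(d)]{HPS} and passage to colimits, there would be $r$ and $b$ with the following property: for every connective $N$, the integer $p^{kr}$ kills all elements of $\pi_nN$ of $H\Z_{(p)}$--filtration at least $mn+b$.

Put $j=kr+1$. Let $N$ be the cofiber of a map of free $MU$--modules of rank $j$, chosen so that $\pi_*N$ has generators $e_1,\dots,e_j$, with $|e_i|=(i-1)|v_1|$, and relations $pe_i=v_1e_{i-1}$, where $e_0=0$. Since $v_1$ is divisible by $p$ in $H_*MU$, the presentation matrix becomes $p$ times an invertible matrix over $H_*MU$. So $H\Z\wedge N$ is a sum of suspensions of $H\F_p\wedge MU$, and $v_1$ is null on it. Therefore $v_1^se_j$ has $H\Z_{(p)}$--filtration at least $s$, and it lies in degree $(s+j-1)(2p-2)$. It is not killed by $p^{j-1}$, as one sees from the homomorphism $\pi_*N\to MU_*/p^j$ with $e_i\mapsto p^{j-i}v_1^{i-1}$. For large $s$ this is a contradiction.
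\end{example}

\section{Defects of towers}\label{sec-defect}

This section introduces a substitute for the intercept which behaves well in cofibrations. From now on, algebras and modules are highly structured, except that $E$ remains a ring only up to homotopy.

Fix a real number $d>0$, which will be the reciprocal of the slope, and put $\Gamma=\Q+\Q d$. Let $T=S[\sigma^a:a\in\Gamma_{\geq0}]$ be the spherical monoid ring, and write $\otimes$ for $\wedge_T$. The quotient $T/\sigma^a$ is the suspension spectrum of a pointed commutative monoid, so it is a commutative $T$--algebra. We say that $\sigma^a$ \emph{kills} a module if it is null on it; for example, it kills $M/\sigma^a$. A \emph{test module} is a compact $T$--module on which $p$ and $\sigma$ are nilpotent.

Let $B$ be the cofiber of
\[
g-\sigma^d\colon\bigvee_{s\geq1}I^s\wedge T\longrightarrow\bigvee_{s\geq0}I^s\wedge T.
\]
The summand $s=0$ gives a map $T\to B$, with fiber $e\colon\overline B\to T$. Put
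\[
K(M)=\ker\bigl(\pi_*M\to\pi_*(B\otimes M)\bigr)=e_*\pi_*(\overline B\otimes M).
\]

\begin{definition}
For $c\in\Gamma_{\geq0}$, a $T$--module $M$ has \emph{defect} $\delta(M)\leq c$ if $\sigma^cK(U\otimes M)=0$ for all test modules $U$. It is \emph{good} if, for all test modules $U$, the group $\pi_*(U\otimes M/\sigma^d)$ has no nonzero element of positive filtration.
\end{definition}

Inequalities between defects are shorthand for implications between such bounds. Both conditions pass to retracts. They also pass from $M$ to $M\otimes M'$, since $M'$ is a filtered colimit of compact modules. So they pass from a $T$--algebra to its modules. A $T$--algebra $A$ is good if the unit of $A/\sigma^d$ extends over $E$.

\begin{lemma}\label{lem-defect}
\begin{itemize}\item[]
\item[(a)] If $M$ is good, then $\delta(M)\leq0$.
\item[(b)] If $\sigma^a$ kills the cofiber of $M\to M'$, then $\delta(M)\leq\delta(M')+a$.
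\item[(c)] For every test module $U$, $\sigma^dK(U\otimes M)\subseteq e_*K(U\otimes\overline B\otimes M)$.
\item[(d)] For a cofibration $M'\to M\to M''$, $\delta(M)\leq\delta(M')+\delta(M'')+d$.
\item[(e)] Suppose that $a>c+d$ and that $\sigma^cK(U\otimes M)\subseteq\sigma^a\pi_*(U\otimes M)$ for all test modules $U$. Then $\delta(M)\leq c+d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z\in K(U\otimes M)$. There are classes $z_s\in\pi_*(I^s\wedge U\otimes M)$ for $s\geq1$, almost all zero, with $gz_1=z$ and $gz_{s+1}=\sigma^dz_s$. If $\sigma^dz_s=0$, then $z_s$ is the boundary of a class in $\pi_*(I^s\wedge U\otimes M/\sigma^d)$. That class is killed by $g$, since $I^{s-1}\wedge M$ is good. So $gz_s=0$, and descending induction gives $z=0$.

(b) The kernel of $\pi_*(U\otimes M)\to\pi_*(U\otimes M')$ is annihilated by $\sigma^a$.

(c) The module $B$ is good, because $B/\sigma^d\simeq\bigvee_sE\wedge I^s\wedge T/\sigma^d$. The cofiber $C$ of $e\otimes e$ is the fiber of a map $\partial\colon B\to\Sigma B\otimes\overline B$. Let $C'$ be the fiber of $\sigma^d\partial$. Then $C'/\sigma^d$ splits as the sum of $B/\sigma^d$ and $B\otimes\overline B/\sigma^d$, so $C'$ is good. The natural map $C\to C'$ has cofiber $B\otimes\overline B/\sigma^d$, so $\delta(C)\leq d$. Hence, for $z\in K(U\otimes M)$, the class $\sigma^dz$ maps to zero in $\pi_*(U\otimes C\otimes M)$. It therefore lies in the image of $e\otimes e$.

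(d) Let $c'$ and $c''$ bound the defects of $M'$ and $M''$. Given $z\in K(U\otimes M)$, write $\sigma^dz=e_*w$ as in (c). Then $\sigma^{c''}w$ comes from some $w'\in\pi_*(U\otimes\overline B\otimes M')$, and $\sigma^{c'}e_*w'=0$.

(e) The hypothesis passes to $\overline B\otimes M$ by filtered colimits. With $K=K(U\otimes M)$, part (c) gives
\[
\sigma^{c+d}K\subseteq\sigma^aK=\sigma^{a-c-d}(\sigma^{c+d}K).
\]
Since $\sigma$ is nilpotent on $U$, it follows that $\sigma^{c+d}K=0$.
\end{proof}

Give $\sigma^a$ weight $-a$. A $\Gamma$--graded $T$--module $N=\bigvee N_a$ is then the same as a tower of spectra indexed by $\Gamma$. For rational $\lambda>0$, the Whitehead tower gives a lax symmetric monoidal functor
\[
\cR_\lambda Z=\bigvee_{a\in\Gamma}\tau_{\geq a/\lambda}Z.
\]
We will use the following observation several times, also for towers of modules over a connective ring spectrum.
\begin{itemize}
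\item[$(*)$] If each $N_a$ has its homotopy in degrees $[a/\lambda,\,a/\lambda+\ell)$, for an integer $\ell$, then $\sigma^{\lambda\ell}$ kills $N$.
\end{itemize}
This holds because the space of maps $N_{a+\lambda\ell}\to N_{a'}$ is contractible for all $a'\leq a$.

Fix a rational number $0<\kappa\leq1$. If $M$ is itself a $T$--module, then $\cR_\kappa M$ is a module over $T\wedge T$, where the first factor acts on $M$ and the second by the maps in the tower. We identify the two actions by setting
\[
\Phi M=T\wedge_{T\wedge T}\cR_\kappa M.
\]
The functor $\Phi$ is lax symmetric monoidal and preserves multiplication by $\sigma^a$. Also $\Phi(T\wedge Z)=\cR_\kappa Z$. For connective $M$, the weight zero summand gives a natural multiplicative map $M\to\Phi M$.

\begin{lemma}\label{lem-phi}
\begin{itemize}\item[]
\item[(a)] There is a natural isomorphism $\pi_*\Phi M\cong\pi_*M$, compatible with products and with the $\sigma^a$. For connective $M$, it identifies $M\to\Phi M$ with multiplication by $\sigma^{\kappa i}$ on $\pi_i$. If $M$ is graded, then so is $\Phi M$, and $\pi_i(\Phi M)_a\cong\pi_iM_{a-\kappa i}$.
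\item[(b)] For a cofibration $M'\to M\to M''$, the cofiber of $\Phi M/\Phi M'\to\Phi M''$ is killed by $\sigma$. Hence $\delta(\Phi M)\leq\delta(\Phi M')+\delta(\Phi M'')+d+1$.
\item[(c)] Let $R\to R'$ be a map of connective commutative $T$--algebras of Tor--amplitude at most $\ell$, and let $M$ be an $R$--module. Then $\sigma^\ell$ kills the cofiber of $\Phi M\wedge_RR'\to\Phi(M\wedge_RR')$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\pi_i\cR_\kappa M=\bigoplus_{a\leq\kappa i}\pi_iM$ is induced, along the first inclusion $\pi_0T\to\pi_0(T\wedge T)$, from its summand of weight $\kappa i$. The K\"unneth spectral sequence for $\Phi M$ is therefore concentrated on its zero line, which gives (a).

For (b), the cofiber of $\tau_{\geq b}M/\tau_{\geq b}M'\to\tau_{\geq b}M''$ is concentrated in degree $\lceil b\rceil$. For (c), the cofiber of $\tau_{\geq b}M\wedge_RR'\to\tau_{\geq b}(M\wedge_RR')$ is $\tau_{\geq b}(\tau_{<b}M\wedge_RR')$, whose homotopy lies in degrees $[b,b+\ell)$. In both cases, apply $(*)$ and then change base to $T$. The inequality in (b) follows from Lemma~\ref{lem-defect}(b) and (d).
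\end{proof}

A bound on the defect gives a vanishing line in the following way.

\begin{lemma}\label{lem-line}
Let $N$ be a graded $T$--module with $\delta(N)\leq c$ and with $\pi_iN_a=0$ for $i<a$. Let $Y$ be of finite type, and suppose given a map $Y\to N_0$ which induces an equivalence $Y\simeq\operatorname{colim}_{a\to-\infty}N_a$. If $W$ is finite and $\dim W<ds-c$, then every map $W\to Y$ of filtration at least $s$ is null.
\end{lemma}

\begin{proof}
For each $k$, the map defines a class $z\in\pi_0(DW\wedge S/p^k\wedge N)$ of weight zero and filtration at least $s$. Put $U=DW\wedge S/p^k\wedge T/\sigma^{ds}$. The composite $I^s\wedge T\to T\to B$ is divisible by $\sigma^{ds}$, so the image of $z$ lies in $K(U\otimes N)$. Hence $\sigma^cz=\sigma^{ds}z'$ with $z'$ of weight $ds-c$, and $z'=0$ by connectivity. So the original map is divisible by $p^k$ for all $k$. Since $[W,Y]$ is finitely generated, the map is null.
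\end{proof}

The theorem of Hopkins and Smith mentioned in the introduction states that $\exp_{MU}\tau_{<n}S=o(n)$; a proof is given in \cite{Mathew}. We need the following consequence, which is Burklund's \cite[Appendix B]{BHS}. We include its short proof.

\begin{lemma}\label{lem-burklund}
For fixed $D$, $\exp_{\BPn D}\tau_{<n}S\leq n/|v_{D+1}|+o(n)$.
\end{lemma}

\begin{proof}
Apply this section with $E=\BPn D$, $d=|v_{D+1}|$ and $\kappa=1$. The unital maps $E\to\tau_{<d}BP\to\tau_{<d}MU\to\cR_1MU/\sigma^d$ show that $\cR_1MU$ is good. The spectrum $Z=\tau_{<n}S$ is a retract of one built from $o(n)$ $MU$--modules. So $\delta(\cR_1Z)\leq c$ with $c=o(n)$, by Lemma~\ref{lem-phi}(b). If $n<ds-c$, then Lemma~\ref{lem-line} shows that $I^s\to S\to Z$ is null on the $n$--skeleton, and hence null.
\end{proof}

\section{Ring spectra over valuation rings}\label{sec-val}

In this section we bound the defect locally. Throughout, $X$ is a finite spectrum of type $h$ which satisfies condition (c) of Theorem~\ref{thm-main}(ii) with $m=1/d$.

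Write $\pi_*MU=\Z_{(p)}[x_1,x_2,\dots]$ with $|x_i|=2i$. We choose $x_{p^i-1}=v_i$ to be the image of Araki's generator under Quillen's splitting, and the other $x_i$ to map to zero in $\pi_*BP$. Put $v_0=p$. Let $MUP$ be periodic complex bordism, with unit $u$ of degree $2$. We use Angeltveit's theorem \cite[Section 3]{Angeltveit} that the quotient of an even commutative ring spectrum by a regular sequence admits the structure of an associative algebra over it.

Fix $D\geq h$ and variables $y_h,\dots,y_D$ of degree zero, and put $y_i=0$ for all other $i$. Form the monoid ring
\[
R=T[y_h^{1/p^\infty},\dots,y_D^{1/p^\infty}],
\]
and let $P$ be the perfect ring $\pi_0R/p$. Let $L$ be the quotient of $MUP[y_h^{1/p^\infty},\dots,y_D^{1/p^\infty}]$ by the regular sequence consisting of the elements $v_i-y_iu^{p^i-1}$, for $i\geq0$, and the remaining $x_i$. Give $L$ an associative algebra structure. Then $T\wedge L$ is an algebra over $MUP\wedge R$.

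The spherical Witt vectors \cite[Example 5.2.7]{Lurie} assign functorially to a perfect $\F_p$--algebra $P'$ a connective $p$--complete commutative ring spectrum $\SW(P')$. Its integral homology is the ring of Witt vectors $\Witt(P')$, in degree zero. The ring $\SW(P)$ is the $p$--completion of $R$, and the monomials map to their Teichm\"uller representatives.

A \emph{point} $x$ is a homomorphism $P\to V^\flat$, where $V^\flat$ is the valuation ring of an algebraically closed field that is complete for a real valuation $\nu$ with $\nu(\sigma^a)=a$. For a point $x$, put
\[
R_x=\SW(V^\flat),\qquad A^0=(T\wedge L)\wedge_RR_x,\qquad M_x=\cR_\lambda S\otimes A^0.
\]
Then $\pi_*A^0=V[u^{\pm1}]$, where $V=\Witt(V^\flat)/(p-[y_0])$. If $y_0$ is a unit in $V^\flat$, then $V=0$. Otherwise $V$ is again the valuation ring of a complete algebraically closed field, with $\nu([w])=\nu(w)$ \cite[Chapter 2]{FF}.

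\begin{proposition}\label{prop-local}
There is a rational number $0<\lambda\leq\frac12$, depending only on $p$ and $d$, such that with $\kappa=1-\lambda$ we have $\delta(\Phi M_x)\leq1$ for every $D$ and every point $x$.
\end{proposition}

To choose $\lambda$ we need some generalized Moore spectra.

\begin{lemma}\label{lem-moore}
For each $j\geq0$ there are a finite connective spectrum $F_j$, a map $\iota\colon S\to F_j$, and a self-map $v$ of $F_j$ inducing a positive power $v_j^{n_j}$ on $MU_*F_j$, with the following property. If $Q$ is an $MU$--algebra and $v_0,\dots,v_{j-1}$ vanish in $\pi_*Q$, then the unit of $Q$ extends over $\iota$.
\end{lemma}

\begin{proof}
Start with $F_0=S$ and $v=p$. Suppose that $F_j$ has been constructed, with $MU_*F_j=MU_*/(v_0^{i_0},\dots,v_{j-1}^{i_{j-1}})$. The periodicity theorem supplies $v$ \cite[Theorem 9 and Section 5]{HS}. The endomorphism $1\wedge v-v_j^{n_j}$ of $MU\wedge F_j$ is zero on homotopy, and $MU_*F_j$ has projective dimension $j$. So the $(j+1)$st power of this endomorphism is null. Thus $v^{j+1}$ acts as zero on $Q^*F_j$ whenever $v_j=0$ in $\pi_*Q$. Take $F_{j+1}$ to be the cofiber of $v^{j+1}$.
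\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-local}]
Choose $\lambda$ so that
\begin{equation}\label{eq-lambda}
\lambda\,(n_j|v_j|+\dim F_j)\leq\tfrac12\qquad\text{whenever }|v_j|<2d.
\end{equation}
We may assume that $V\neq0$. Put $A=\Phi A^0$. Since $\Phi M_x$ is an $A$--module, it has defect zero if $A$ is good.

The ring $A$ is an algebra over the even commutative ring spectrum $O=\Phi(MUP\wedge R_x)$, and hence over $MU\wedge T$. By Lemma~\ref{lem-phi}(a), $\pi_*A=V[u^{\pm1}]$, the map $\pi_*O\to\pi_*A$ is onto, and the image of $v_i$ in $\pi_*A$ has valuation
\[
\nu_i=\kappa|v_i|+\nu(y_i)>0.
\]
The remaining $x_i$ map to zero. Let $j$ be the least index at which $\nu_i$ is minimal. There are three cases.

\medskip\noindent\emph{Case 1: $\nu_j\geq d$.} Here $p$ and all the $x_i$ vanish in $A/\sigma^d$. Multiplying the resulting maps from $MU/p$ and the $MU/x_i$ gives a unital map $H\F_p\to A/\sigma^d$. So the unit of $A/\sigma^d$ extends over $E$, and $A$ is good.

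\medskip\noindent\emph{Case 2: $|v_j|\leq\nu_j<d$.} We show in three steps that $A$ is good.

\emph{Step 1. For each $k$, the $T$--algebra $A$ has an $MU\wedge T$--algebra structure in which $x_i$ is divisible by $\sigma^{2i}$ for all $i\leq k$.}

Let $\mathfrak a=(v_0,v_1,\dots)$. The formula for the right unit in $BP_*BP$ \cite[4.3.1]{Green} gives
\[
\eta_Rv_n\equiv\sum_{i=0}^nv_i\,t_{n-i}^{p^i}\pmod{\mathfrak a^2}.
\]
The image of $\mathfrak a$ in $\pi_*A$ is generated by $v_j$. Use $u$ to move everything to degree zero, and set $t_i=0$ for $i>k$. Then, for $1\leq l\leq k$, the polynomial $f_l=\eta_R(v_{j+l})/v_j$ lies in $V[t_1,\dots,t_k]$.

We have $\nu_j>0$, and $\nu_i>\nu_j$ for $i<j$. So, modulo some nonzero element of the maximal ideal of $V$, each $f_l$ is $t_l^{p^j}$ plus a polynomial in $t_1,\dots,t_{l-1}$. The completion of $V[t_1,\dots,t_k]/(f_1,\dots,f_k)$ is therefore free of rank $p^{jk}$ over $V$. As the fraction field of $V$ is algebraically closed, the $f_l$ have a common zero in $V^k$.

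This zero defines a ring map $\chi\colon MU_*MU\to BP_*BP\to\pi_*A$ extending the given map on $MU_*$. The composite $\chi\eta_R$ kills $v_{j+1},\dots,v_{j+k}$, and all the generators other than the $v_i$. For $i\leq j$, it sends $v_i$ to an element of valuation at least $\nu_j\geq|v_j|\geq|v_i|$.

To realize $\chi\eta_R$, write $\pi_*(O\wedge MU)=\pi_*O[b_1,b_2,\dots]$ and lift $\chi(b_i)$ to $\beta_i\in\pi_*O$. Let $O'=(O\wedge MU)/(b_1-\beta_1,b_2-\beta_2,\dots)$, with an associative algebra structure. The map $O\to O'$ is an equivalence. So $A\simeq A\wedge_OO'$, and the new factor $MU$ provides the required structure.

\emph{Step 2. For every $n\geq1$, the map}
\begin{equation}\label{eq-inj}
\pi_*(X\wedge A/\sigma^n)\to\pi_*(\tau_{<n}MU\wedge X\wedge A/\sigma^n)
\end{equation}
\emph{is injective.}

Consider the free $MU\wedge T$--module on $1,\xi_i,\xi_i^2,\dots$, where $\xi_i$ has degree and weight $2i$. Let $J_i$ be the cofiber of its self-map $x_i-\sigma^{2i}\xi_i$. Let $J^{(k)}$ be the smash product of $J_1,\dots,J_k$ over $MU\wedge T$, and put $J=\operatorname{colim}J^{(k)}$. Then $\pi_*J=\pi_0T[\xi_1,\xi_2,\dots]$, and the weight zero part of $J/\sigma^n$ is $\tau_{<n}MU$. Hence $A/\sigma^n\to J\otimes A/\sigma^n$ factors through $\tau_{<n}MU\wedge A/\sigma^n$.

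For the structure of Step 1 and $i\leq k$, write $x_i=\sigma^{2i}\zeta_i$ in $\pi_*A$. Sending $\xi_i^l$ to $\zeta_i^l$ defines unital maps $J_i\to A$. Their product is a unital $T$--linear map $J^{(k)}\to A$. So $A\to J^{(k)}\otimes A$ is split as a map of $T$--modules for every $k$, and \eqref{eq-inj} is injective.

\emph{Step 3. $A$ is good.}

The ring $V$ is coherent, and its finitely presented modules are sums of cyclic modules. So every compact $A$--module is a finite sum of suspensions of modules $A$ and $A/b$, with $0\neq b\in V$.

Suppose that $A$ is not good. Then, for some $b$ with $\nu(b)\leq d$, the map $\pi_0A/b\to\pi_0(E\wedge A/b)$ is not injective. So there are $a\in V$ with $\nu(a)<\nu(b)$ and $z\in\pi_0(E\wedge A)$ with $a=zb$. Writing $b=a\epsilon$, we get $a=za\epsilon=z^ka\epsilon^k$ for all $k$. Since $\nu(\epsilon)>0$, the element $a$ vanishes in $\pi_0(E\wedge A/\sigma^n)$ for \emph{every} $n$. Multiplication by $a$ therefore raises filtration in $\pi_*(Z\wedge A/\sigma^n)$, for every spectrum $Z$.

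Let $s=\exp_E(\tau_{<n}MU\wedge X)$, and suppose that $s$ is finite. Then $a^s$ annihilates the target of \eqref{eq-inj}, and hence the source. Now $A[\sigma^{-1}]$ is a field spectrum, so it is a sum of suspensions of some $K(i)$, $0\leq i\leq\infty$ \cite[Proposition 1.8]{HS}. We have $i\geq h$, because $v_0,\dots,v_{h-1}$ vanish in $\pi_*A$. Thus $X\wedge A[\sigma^{-1}]\neq0$, and $X\wedge A$ has a free summand. It follows that $a^s=0$ in $V/\sigma^n$, that is, $s\,\nu(a)\geq n$. By the hypothesis on $X$ this forces $\nu(a)\geq d$, a contradiction.

\medskip\noindent\emph{Case 3: $\nu_j<|v_j|$ and $\nu_j<d$.} Then $j\geq1$, $|v_j|<2d$, and $\nu(y_j)<\lambda|v_j|$. For $i<j$, the inequality $\nu_i>\nu_j$ gives
\[
\nu(y_i)>\kappa(|v_j|-|v_i|)\geq1.
\]
So $v_0,\dots,v_{j-1}$ vanish in $Q=A^0/\sigma$.

Put $F=F_j$ and $q=n_j|v_j|$. The self-map $v$ induces a map $\tilde v\colon\Sigma^q\cR_\lambda F\to\cR_\lambda F$ which raises weights by $\lambda q$. On the weight zero summand $F$, we have $\sigma^{\lambda q}\tilde v=v$. Let $z\in\pi_0(\cR_\lambda F\otimes Q)$ be the image of $\iota\wedge1\in\pi_0(F\wedge Q)$. Since $v$ induces $v_j^{n_j}$ on $MU_*F$,
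\[
\sigma^{\lambda q}\,\tilde v(z)=z\,y_j^{n_j}u^{q/2}.
\]
In $V$ we can write $\sigma^{\lambda q}=y_j^{n_j}\epsilon$ with $\nu(\epsilon)>0$. Then $w=zy_j^{n_j}$ satisfies $w=\tilde v(w)\epsilon u^{-q/2}$. As $\epsilon$ is nilpotent in $\pi_0Q$, iteration gives $w=0$. Hence $\sigma^{\lambda q}z=0$.

In weight $\lambda b$, the cofiber of $\cR_\lambda S\wedge F\to\cR_\lambda F$ is $\tau_{\geq b}(\tau_{<b}S\wedge F)$. By $(*)$, this cofiber is killed by $\sigma^{\lambda\dim F}$. So, by \eqref{eq-lambda}, $\sigma^{1/2}$ annihilates the class of $\iota\wedge1$ in $\pi_0(\cR_\lambda S\otimes(F\wedge Q))$. Lemma~\ref{lem-moore} provides a retraction $F\wedge Q\to Q$, and so $\sigma^{1/2}=0$ in $\pi_0(M_x/\sigma)$.

Thus $\sigma^{1/2}$ is divisible by $\sigma$, and hence by every power of $\sigma$, in the ring $\pi_0M_x\cong\pi_0\Phi M_x$. It therefore annihilates $\pi_*(U\otimes\Phi M_x)$ for every test module $U$, and $\delta(\Phi M_x)\leq\frac12$.
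\end{proof}

\section{Patching and the proof of Theorem~\ref{thm-main}}\label{sec-proof}

We first pass from points to $R$--modules, at a cost which is polynomial in $D$. We then pass from $L$ to the sphere. This succeeds because the slope in Lemma~\ref{lem-burklund} decreases exponentially with $D$.

\begin{lemma}\label{lem-patch}
Let $M$ be an $R$--module with $\delta(M\wedge_RR_x)\leq c$ for every point $x$. Then $\delta(M)\leq(D+2)(c+d+1)+1$.
\end{lemma}

\begin{proof}
Call a group \emph{almost zero} if $\sigma^a$ annihilates it for all $a>0$. Call a map an \emph{almost equivalence} if the homotopy groups of its fiber are almost zero.

Let $\cX$ be the perfectoid closed unit polydisc with coordinates $y_h,\dots,y_D$, over the $\sigma$--adic completion of the fraction field of $\pi_0T/p$. We use three standard facts about it.
\begin{itemize}
\item $\cX$ is a spectral space of Krull dimension at most $D+1$ \cite[Section 1.8]{Huber}. So sheaves on $\cX$ are Postnikov complete, and cohomology vanishes above degree $D+1$ \cite[Theorem 3.12]{CM}. Global sections of sheaves of spectra preserve colimits.
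\item $\cO^+$ is a sheaf of perfect $P$--algebras without $\sigma$--torsion, and the map from $P/\sigma$ to the derived global sections of $\cO^+/\sigma$ is an almost equivalence \cite[Theorem 6.3]{Scholze}.
\item For $x\in\cX$, let $V_x$ be the ring of power-bounded elements of the completed residue field. The map $\cO_x^+/\sigma\to V_x/\sigma$ is an almost equivalence \cite[Proposition 2.25]{Scholze}.
\end{itemize}
Passing to a completed algebraic closure gives a faithfully flat map $V_x\to V^\flat$. So $x$ determines a point in the sense of Section~\ref{sec-val}.

For an $R$--module $N$, let $\widetilde N$ be the sheaf of spectra associated to the presheaf $N\wedge_R\SW(\cO^+(-))$. Suppose that $\pi_*N$ is $(p,\sigma)$--power torsion. We claim that the maps
\[
N\to\widetilde N(\cX)\qquad\text{and}\qquad\widetilde N_x\to N\wedge_R\SW(V_x)
\]
are almost equivalences. For $N=P/\sigma=H\F_p\wedge R/\sigma$ we have $\widetilde N=\cO^+/\sigma$, and the claim consists of the last two facts. All the functors involved are exact and preserve colimits, so the claim follows for discrete torsion modules, and then for bounded ones. The functors lower connectivity by at most $D+1$, so it follows for modules that are bounded below. A further colimit gives the general case.

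By faithful flatness, the map $N\wedge_R\SW(V_x)\to N\wedge_RR_x$ is injective on homotopy. So the kernel of $\pi_*\widetilde N_x\to\pi_*(N\wedge_RR_x)$ is almost zero.

Now let $U$ be a test module, and put $N_i=U\otimes\overline B^{\otimes i}\otimes M$. By hypothesis, $\sigma^ce\colon N_{i+1}\to N_i$ is zero on homotopy after base change to each $R_x$. So $\sigma^{c+1}e$ is zero on the homotopy sheaves of the $\widetilde N_i$. It therefore raises filtration in the descent spectral sequences
\[
H^k(\cX;\pi_l\widetilde N_i)\Longrightarrow\pi_{l-k}\widetilde N_i(\cX),
\]
which are concentrated in $0\leq k\leq D+1$. A composite of $D+2$ such maps is thus zero on the homotopy of global sections. Hence $\sigma^{(D+2)(c+1)+1}$ annihilates the image of $\pi_*N_{D+2}\to\pi_*N_0$. By Lemma~\ref{lem-defect}(c), that image contains $\sigma^{(D+1)d}K(U\otimes M)$.
\end{proof}

\begin{proposition}\label{prop-main}
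Let $m>0$, and let $X$ be a finite spectrum of type $h$ satisfying condition \textup{(c)} of Theorem~\ref{thm-main}\textup{(ii)}. Then every finite spectrum $Y$ of type at least $h$ has an $E_\infty$ vanishing line of slope $m$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is connective. Put $d=1/m$, and take $\lambda$ and $\kappa$ from Proposition~\ref{prop-local}. We will choose $D$ at the end.

\emph{A bound on the defect over $L$.} Let $G=\Phi(\cR_\lambda S\wedge L)$. The monoid $\Gamma_{\geq0}$ is a filtered union of free commutative monoids of rank at most two. So $\pi_0R$ is a filtered union of polynomial rings over $\Z_{(p)}$ in at most $D+3$ variables, and it has weak dimension at most $D+4$. Hence each $R_x$ has Tor--amplitude at most $D+4$ over $R$. Proposition~\ref{prop-local}, Lemma~\ref{lem-phi}(c) and Lemma~\ref{lem-defect}(b) give $\delta(G\wedge_RR_x)\leq D+5$. By Lemma~\ref{lem-patch},
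\[
\delta(G)\leq c_D:=(D+2)(D+d+6)+1.
\]

\emph{A bound on exponents for $L$.} Let $L_0=\BPn D/(v_0,\dots,v_{h-1})$. There is a unital $MU$--module map $L_0\to L$, and $\pi_*L$ is free over $\pi_*L_0$. So $L$ is a sum of suspensions of $L_0$, and $\exp_LL_0\leq1$.

For $i<h$ we have $v_i^{-1}MU\wedge Y=0$ \cite[Theorem 2.1]{Ravenel}. Since $Y$ is finite, there is an integer $a$ such that each of these $v_i^a$ is null on $MU\wedge Y$. Then $MU\wedge Y$ is a module retract of $MU/(v_0^a,\dots,v_{h-1}^a)\wedge Y$. It follows that $\exp_L(\BPn D\wedge Y)\leq C$, where $C=a^h$ does not depend on $D$. By Lemma~\ref{lem-burklund},
\begin{equation}\label{eq-k}
k:=\exp_L(\tau_{<n}S\wedge Y)\leq Cn/|v_{D+1}|+o(n).
\end{equation}

\emph{Descent to $Y$.} Put $M=\cR_\lambda S\wedge Y$. Let $\overline L$ be the fiber of $S\to L$, and consider the cofibration
\[
\overline L^{\,k}\wedge M\xrightarrow{\ \gamma\ }M\longrightarrow M''.
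\]
By \eqref{eq-factor} for $L$, the map $\gamma$ factors through $\tau_{\geq n}S\wedge M\to M$. The latter is divisible by $\sigma^{\lambda n}$, since $\tau_{\geq n}S$ is the summand of weight $\lambda n$ in the ring $\cR_\lambda S$. So $\Phi\gamma$ is divisible by $\sigma^{\lambda n}$.

On the other hand, $M''$ is built from $k$ modules over $\cR_\lambda S\wedge L$, and $\Phi$ takes each of them to a $G$--module. By Lemma~\ref{lem-phi}(b), the cofiber of $\Phi\gamma$ has defect at most $c=k(c_D+d+1)+1$. Therefore, for every test module $U$,
\[
\sigma^cK(U\otimes\Phi M)\subseteq\operatorname{im}(\Phi\gamma)_*\subseteq\sigma^{\lambda n}\pi_*(U\otimes\Phi M).
\]

The numbers $C$ and $\lambda$ are independent of $D$, while $c_D$ is quadratic in $D$ and $|v_{D+1}|=2p^{D+1}-2$. So we can choose $D$ with
\[
C(c_D+d+1)<\lambda|v_{D+1}|.
\]
By \eqref{eq-k}, we can then choose $n$ with $c+d<\lambda n$. Lemma~\ref{lem-defect}(e) gives $\delta(\Phi M)\leq c+d$.

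Finally, by Lemma~\ref{lem-phi}(a),
\[
\pi_i(\Phi M)_b\cong\pi_i(\tau_{\geq(b-\kappa i)/\lambda}S\wedge Y),
\]
which vanishes for $i<b$ because $\kappa+\lambda=1$. The same lemma shows that $M\to\Phi M$ becomes an equivalence when $\sigma$ is inverted. So Lemma~\ref{lem-line} applies to $Y=M_0\to(\Phi M)_0$. It says that a map $W\to Y$ of filtration greater than $m(\dim W+c+d)$, with $W$ finite, is null. This is condition (2) of Lemma~\ref{lem-reform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In part (ii), (a) implies (b) by Lemma~\ref{lem-reform}. Since $\tau_{<n}MU$ is a module over $\tau_{<n}S$, the same lemma shows that (b) implies (c). Proposition~\ref{prop-main} with $Y=X$ shows that (c) implies (a).

For part (i) with $m>0$, part (ii) and Proposition~\ref{prop-main} show that the property passes from a finite spectrum to every finite spectrum of equal or larger type. A retract has equal or larger type, and in a cofibration the type of each term is at least the minimum of the types of the other two. So the property is generic. For $m=0$, use condition (3) of Lemma~\ref{lem-reform} and the subadditivity of exponents in cofibrations.
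\end{proof}

\end{document}
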